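# Optimal wave speeds for the generalized Lax–Friedrichs splitting in relativistic magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Lax–Friedrichs (LxF) splitting properties of Wu and Tang underlie the provably physical-constraints-preserving (PCP) schemes for relativistic magnetohydrodynamics (RMHD). They require a numerical viscosity no smaller than the speed of light. We find the optimal replacement for this requirement. If all signal speeds of the states are at most $a<1$, the splitting holds with an explicit viscosity $\mathcal A(a)<\min\{1,\varphi a\}$, where $\varphi=(1+\sqrt5)/2$, and it fails with any smaller one. The result holds in every dimension and on general meshes, and the bound $a$ may be measured in any inertial frame. It extends to magnetic fields with discrete divergence errors. In contrast, no bound on the characteristic speeds in the normal direction alone permits a viscosity below the speed of light. We obtain first- and high-order PCP schemes with subluminal LxF or HLL fluxes. For non-relativistic MHD, the optimal viscosity is $\varphi$ times the spectral radius.

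## 1. Introduction

This paper determines how much numerical viscosity keeps discrete solutions of the RMHD equations admissible. With the speed of light equal to one, the equations are

$$\partial_t\mathbf U+\sum_{i=1}^d\partial_{x_i}\mathbf F_i(\mathbf U)=0,\qquad \sum_{i=1}^d\partial_{x_i}B_i=0,\qquad d\le3,$$

where $\mathbf U=(D,\mathbf m,\mathbf B,E)^\top$ and

$$\mathbf F_i=\Big(Dv_i,\ v_i\mathbf m-B_i\big(W^{-2}\mathbf B+(\mathbf v\cdot\mathbf B)\mathbf v\big)+(p+\tfrac12b^2)\mathbf e_i,\ v_i\mathbf B-B_i\mathbf v,\ m_i\Big)^\top .$$

Here $W=(1-|\mathbf v|^2)^{-1/2}$, $b^2=W^{-2}|\mathbf B|^2+(\mathbf v\cdot\mathbf B)^2$, and

$$D=\rho W,\qquad \mathbf m=(wW^2+|\mathbf B|^2)\mathbf v-(\mathbf v\cdot\mathbf B)\mathbf B,\qquad E=wW^2-p-\tfrac12b^2+|\mathbf B|^2 .$$

The enthalpy density is $w=\rho+\Gamma p/(\Gamma-1)$ with $1<\Gamma\le2$. Other equations of state are treated in Remark 2.2. The admissible state set and the largest rest-frame magnetosonic speed $c_f$ are given by

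$$\mathcal G=\{\mathbf U:\rho>0,\ p>0,\ |\mathbf v|<1\},\qquad c_f^2=\frac{\Gamma p+b^2}{w+b^2}.$$

A scheme is PCP if its solutions remain in $\mathcal G$.

Wu and Tang [8] proved that $\mathcal G$ is convex and described it by linear inequalities. Their central result is the generalized LxF splitting: suitable averages of the vectors $\mathbf U\pm\alpha^{-1}\mathbf F_i(\mathbf U)$ lie in $\mathcal G$ if $\alpha\ge1$ and a discrete divergence-free (DDF) condition holds. They extended it to general equations of state and meshes in [9]. Wu and Shu [7] removed the DDF condition by means of a Godunov–Powell source term. See [10] for a survey.

These results use the speed of light as viscosity, however slow the flow is. Production codes commonly use local fast speeds instead [3]. For such speeds I know of no admissibility proof in RMHD; compare [4, §3.5].

More is known for non-relativistic MHD. Wu [5] showed that the largest spectral radius $\varrho$ of two states is not a sufficient viscosity, while $2\varrho$ is. He also gave a sufficient bound of the form $\varrho+O(\text{jump})$. Related speeds for relaxation and HLL solvers appear in [2, 6].

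For $0<a<1$, let $\mathcal A(a)$ be the root $\alpha\in(a,1)$ of

$$\alpha(\alpha-a)=\tfrac12a^2W_a(W_a+1)(1-\alpha^2),\qquad W_a=(1-a^2)^{-1/2}.\tag{1.1}$$

The right side is less than $a^2$. Hence $\mathcal A(a)<\varphi a$, and $\mathcal A(a)/a\to\varphi$ as $a\to0$. For example, $\mathcal A(0.1)\approx0.161$, $\mathcal A(0.5)\approx0.714$ and $\mathcal A(0.9)\approx0.986$.

The contributions are the following.

1. **Splitting with subluminal speeds.** In the splitting theorems of [8], the condition $\alpha\ge1$ can be replaced by $\alpha\ge\mathcal A(a)$, where $a$ is the maximum of $(|\mathbf v|+c_f)/(1+|\mathbf v|c_f)$ over the states. Theorem 2.1 proves this in a Lorentz-invariant form, which gives direction-dependent speeds and allows divergence errors.
2. **Optimality.** The bound is optimal for every $a$, frame and direction. If only the spectral radius in the normal direction is known, nothing below $\alpha=1$ is sufficient (Theorem 2.2).
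3. **The non-relativistic constant.** The factor $2$ of [5] is lowered to its optimal value $\varphi$ (Theorem 2.3).
4. **PCP schemes.** LxF and HLL schemes of any order are PCP with the new speeds, under CFL conditions that involve these speeds (Theorems 3.1 and 3.2).

We use the linear description of $\mathcal G$ and the cancellation of divergence terms from [8, 7]. The one-state inequality behind those papers tests against all velocities, and it fails for every $\alpha<1$. The new step is to use it only on a ball of test velocities, and to control the remaining ones by a second inequality in a null direction.

Section 2 proves the splitting properties and their optimality. Section 3 applies them to schemes, and Section 4 concludes.

## 2. Generalized Lax–Friedrichs splitting properties

### 2.1. Splitting with subluminal speeds

Fix a velocity $\mathbf v_0$ with Lorentz factor $W_0$, and a number $a=\tanh\eta\in(0,1)$. We say that $(\mathbf v_0,a)$ *bounds* a state $\mathbf U\in\mathcal G$ if

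$$r+\operatorname{artanh}c_f\le\eta,\qquad\text{where }\cosh r=W_0W(1-\mathbf v_0\cdot\mathbf v),\quad r\ge0.\tag{2.1}$$

That is, the flow speed seen by the observer $\mathbf v_0$, added relativistically to $c_f$, is at most $a$. For any $\mathbf v_0$, a finite family of admissible states is bounded with some $a<1$.

Write $\mathcal A(a)=\tanh s$. Then (1.1) is equivalent to either of

$$\sinh s\,\sinh(s-\eta)=\sinh^2\eta\,\cosh^2\tfrac\eta2,\qquad \cosh(s-\tfrac\eta2)=\cosh\eta\,\cosh\tfrac\eta2 .\tag{2.2}$$

For a unit vector $\mathbf n$, let $\lambda(\mathbf n)\in(-1,1)$ be the unique root of

$$W_0(\lambda-\mathbf v_0\cdot\mathbf n)=\sinh s\,\sqrt{1-\lambda^2}.\tag{2.3}$$

This is the usual wave speed formula of [3] for a fluid with velocity $\mathbf v_0$ and rest-frame speed $\mathcal A(a)$. If $\mathbf v_0=0$, then $\lambda(\mathbf n)=\mathcal A(a)$.

Put $\mathbf n\cdot\mathbf F=\sum_in_i\mathbf F_i$. The source vector of [7] is

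$$\mathbf S(\mathbf U)=\big(0,\ W^{-2}\mathbf B+(\mathbf v\cdot\mathbf B)\mathbf v,\ \mathbf v,\ \mathbf v\cdot\mathbf B\big)^\top .$$

**Theorem 2.1 (Generalized LxF splitting).** *Let finitely many states $\mathbf U_j\in\mathcal G$ be bounded by $(\mathbf v_0,a)$. Let $\mathbf n_j$ be unit vectors and let $\ell_j\ge0$, not all zero, satisfy $\sum_j\ell_j\mathbf n_j=0$. Assume $\alpha_j\ge\lambda(\mathbf n_j)$.*

*(i) If the DDF condition $\sum_j\ell_j\mathbf n_j\cdot\mathbf B_j=0$ holds, then*

$$\frac{\sum_j\ell_j\big(\alpha_j\mathbf U_j-\mathbf n_j\cdot\mathbf F(\mathbf U_j)\big)}{\sum_j\ell_j\alpha_j}\in\mathcal G .$$

*(ii) More generally, suppose $\sum_j\ell_j\mathbf n_j\cdot\mathbf B_j=\sum_jq_j$ and $\mu_j\ge5|q_j|/\sqrt{w_j-2p_j}$. Then*

$$\bar{\mathbf U}:=\frac{\sum_j\big[\ell_j\big(\alpha_j\mathbf U_j-\mathbf n_j\cdot\mathbf F(\mathbf U_j)\big)+\mu_j\mathbf U_j-q_j\mathbf S(\mathbf U_j)\big]}{\sum_j(\ell_j\alpha_j+\mu_j)}\in\mathcal G .$$

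Since $\lambda<1$, part (i) contains Theorems 2.4–2.7 of [8].

We use the standard covariant variables [1]. Let $\langle X,X'\rangle=-X^0X'^0+\mathbf X\cdot\mathbf X'$. Let $\mathbb H$ be the hyperbolic space of four-velocities, with $\cosh\operatorname{dist}(u,y)=-\langle u,y\rangle$. For $y\in\mathbb H$,

$$|X|_y^2:=\langle X,X\rangle+\langle X,y\rangle^2$$

is the squared length of the spatial part of $X$ in the rest frame of $y$.

A state determines $u=W(1,\mathbf v)$ and $b=\big(W\mathbf v\cdot\mathbf B,\ W^{-1}\mathbf B+W(\mathbf v\cdot\mathbf B)\mathbf v\big)$. They satisfy $\langle u,b\rangle=0$ and $\langle b,b\rangle=b^2$. For a four-vector $\xi$, define

$$T_m\xi=b^2\langle u,\xi\rangle u+\tfrac12b^2\xi-\langle b,\xi\rangle b,\qquad T\xi=w\langle u,\xi\rangle u+p\xi+T_m\xi,$$

$$\beta(\xi)=\langle u,\xi\rangle b-\langle b,\xi\rangle u .$$

For $\xi=(-\alpha,-\mathbf n)$, the vector $\alpha\mathbf U-\mathbf n\cdot\mathbf F(\mathbf U)$ has mass component $\rho\langle u,\xi\rangle$ and energy–momentum components $T\xi$. Its magnetic components form the spatial part of $\beta(\xi)$, and the time component of $\beta(\xi)$ is $\mathbf n\cdot\mathbf B$.

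Finally, set $\tau=(-1,\mathbf 0)$, $o=W_0(1,\mathbf v_0)$, and $\mathcal K=\{y\in\mathbb H:\operatorname{dist}(o,y)\le\eta\}$.

*Proof of Theorem 2.1.* It suffices to prove (ii). The proof rests on Lemmas 2.4 and 2.5 in the next subsection.

(1) *Decomposition.* Associate with the terms of $\bar{\mathbf U}$ quadruples $(\xi,D,P,\beta)$, called pieces:

- a *flux piece* $\big(\xi,\ \rho\langle u,\xi\rangle,\ T\xi,\ \beta(\xi)\big)$, with $\xi=\ell_j(-\alpha_j,-\mathbf n_j)$;
- a *source piece* $\big(\mu\tau,\ \mu\rho W,\ \mu T\tau-qb/W,\ \mu\beta(\tau)-qu/W\big)$.

Zero pieces are discarded. In the rest frame of $o$, write $\xi=(-\xi_0,\boldsymbol\xi)$. The condition $\alpha_j\ge\lambda(\mathbf n_j)$ says that $\xi_0\ge\tanh s\,|\boldsymbol\xi|$. Such a $\xi$ is a nonnegative combination of two vectors $(-\sinh s,\pm\cosh s\,\boldsymbol\nu)$ with $|\boldsymbol\nu|=1$. Flux pieces are linear in $\xi$. After splitting them, we may therefore assume that each is a positive multiple of one with

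$$\langle\xi,\xi\rangle=1,\qquad\langle\xi,o\rangle=\sinh s.\tag{2.4}$$

All pieces have $D>0$, and $\langle\xi,y\rangle>0$ on $\mathcal K$. In particular the denominator of $\bar{\mathbf U}$ is positive, and we scale it to one. By the hypothesis on $\sum_jq_j$, the pieces then add up to

$$(\tau,\bar D,\bar P,\bar\beta),\qquad \bar P=(\bar E,\bar{\mathbf m}),\qquad\bar\beta=(0,\bar{\mathbf B}).$$

(2) *The admissibility criterion.* For a quadruple and $y\in\mathbb H$ with $\langle\xi,y\rangle>0$, put

$$J(y)=-\langle P,y\rangle-D-\frac{|\beta|_y^2}{2\langle\xi,y\rangle}.$$

Write $\bar J$ for this function of the sum. By [8, Theorem 2.3], $\mathbf U\in\mathcal G$ if and only if $D>0$ and

$$E-\mathbf m\cdot\mathbf v^*-D\sqrt{1-|\mathbf v^*|^2}-g^*(\mathbf B,\mathbf B^*)+\tfrac12g^*(\mathbf B^*,\mathbf B^*)>0\tag{2.5}$$

for all $|\mathbf v^*|<1$ and $\mathbf B^*\in\mathbb R^3$. Here $g^*(\mathbf B,\mathbf B')=(1-|\mathbf v^*|^2)\mathbf B\cdot\mathbf B'+(\mathbf v^*\cdot\mathbf B)(\mathbf v^*\cdot\mathbf B')$.

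The left side of (2.5) is smallest at $\mathbf B^*=\mathbf B$. For $\bar{\mathbf U}$, this minimum is $\bar J(k)/W^*$, where $k=W^*(1,\mathbf v^*)$. We must therefore show that $\bar J>0$ on $\mathbb H$.

(3) *Test velocities in $\mathcal K$.* For $y\in\partial\mathcal K$, let $\omega$ be the outward unit normal of $\mathcal K$ at $y$. The vectors $k_\pm=y\pm\omega$ are null. Put

$$L(y)=-\langle P,k_+\rangle-D-\frac{|\beta|_y^2}{\langle\xi,y\rangle}.$$

By Lemmas 2.4 and 2.5, every piece has $J>0$ on $\mathcal K$ and $L>0$ on $\partial\mathcal K$. The Cauchy–Schwarz inequality gives

$$\frac{|\sum\beta|_y^2}{\sum\langle\xi,y\rangle}\le\sum\frac{|\beta|_y^2}{\langle\xi,y\rangle},$$

where the sums run over the pieces. Hence $\bar J>0$ on $\mathcal K$ and $\bar L>0$ on $\partial\mathcal K$.

(4) *Test velocities outside $\mathcal K$.* Let $h(k)=|\bar\beta|_k^2/\langle\tau,k\rangle$. We differentiate $h$ along a unit-speed geodesic. In the rest frame of $k$, let $\boldsymbol\omega$ be its tangent, and write $\tau=(-\tau_0,\boldsymbol\tau)$ and $\bar\beta=(\beta^0,\boldsymbol\beta)$.

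Since $\langle\tau,\bar\beta\rangle=0$, we have $\langle\bar\beta,k\rangle=\boldsymbol\tau\cdot\boldsymbol\beta/\tau_0$. Thus

$$h'=\tau_0^{-2}\,\boldsymbol\tau\cdot\big(2(\boldsymbol\beta\cdot\boldsymbol\omega)\boldsymbol\beta-|\boldsymbol\beta|^2\boldsymbol\omega\big).$$

The vector in parentheses has length $|\boldsymbol\beta|^2$, and $|\boldsymbol\tau|<\tau_0$. So $|h'|\le h$.

Any $k\notin\mathcal K$ has the form

$$k=\cosh R\,y+\sinh R\,\omega=e^{-R}y+\sinh R\,k_+,\qquad y\in\partial\mathcal K,\quad R>0 .$$

We have $h(k)\le e^Rh(y)=(e^{-R}+2\sinh R)h(y)$ and $1\le e^{-R}+\sinh R$. Therefore

$$\bar J(k)\ge e^{-R}\bar J(y)+\sinh R\,\bar L(y)>0.\qquad\blacksquare$$

### 2.2. Estimates for a single state

Fix a state, a four-vector $\xi$ and $y\in\mathbb H$. Write

$$A=\langle\xi,u\rangle,\qquad Y=\langle\xi,y\rangle>0,\qquad\gamma=-\langle u,y\rangle=\cosh\Delta .$$

Arrows denote spatial parts in the rest frame of $u$. Thus $\xi=(-A,\vec\xi)$, $y=(\gamma,\vec y)$ and $b=(0,\vec b)$. For a future causal vector $k$ with $\kappa=-\langle u,k\rangle$, the fluid contribution to $J$ or $L$ is

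$$f(k)=A(w\kappa-\rho)-p\langle\xi,k\rangle .$$

**Lemma 2.1.** *We have*

$$J_m:=-\langle T_m\xi,y\rangle-\frac{|\beta(\xi)|_y^2}{2Y}=\frac{\det(\vec\xi,\vec y,\vec b)^2-\langle\xi,\xi\rangle\,|\vec y\times\vec b|^2}{2Y}.\tag{2.6}$$

*Let $k=\kappa(1,\vec n)$ be null, and let $\vec\xi\,'$ be the mirror image of $\vec\xi$ in the plane orthogonal to $\vec b$. Then*

$$-\langle T_m\xi,k\rangle=\tfrac12b^2\kappa\,(A-\vec\xi\,'\cdot\vec n).\tag{2.7}$$

*Proof.* Identity (2.7) follows from the definition of $T_m$. For (2.6), use $Y=A\gamma+\vec\xi\cdot\vec y$ and

$$-\langle T_m\xi,y\rangle=b^2A\gamma-\tfrac12b^2Y+(\vec b\cdot\vec\xi)(\vec b\cdot\vec y),$$

$$|\beta(\xi)|_y^2=A^2b^2-(\vec b\cdot\vec\xi)^2+(A\,\vec b\cdot\vec y+\gamma\,\vec b\cdot\vec\xi)^2 .$$

These give

$$2YJ_m=A^2|\vec y\times\vec b|^2-b^2(\vec\xi\cdot\vec y)^2-|\vec y|^2(\vec b\cdot\vec\xi)^2+2(\vec\xi\cdot\vec y)(\vec b\cdot\vec\xi)(\vec b\cdot\vec y).$$

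Since $|\vec\xi|^2=A^2+\langle\xi,\xi\rangle$, comparison with the Gram determinant of $\vec\xi,\vec y,\vec b$ yields (2.6). ∎

**Remark 2.1.** For $\langle\xi,\xi\rangle\le0$, (2.6) gives $J_m\ge0$. This is the magnetic part of the key inequality [8, Lemma 2.9].

From now on the state is bounded by $(\mathbf v_0,a)$. Set

$$x=\eta-r>0,\quad z=e^{-x},\quad\sigma=\sinh^2x,\quad c=\coth x,\quad M=b^2/\sigma,\quad t=s-\eta .$$

Condition (2.1) says $c_f\le\tanh x$, which is equivalent to

$$M\le w-\Gamma pc^2.\tag{2.8}$$

For $y\in\partial\mathcal K$, put $\kappa_\pm=-\langle u,k_\pm\rangle$. In the rest frame of $o$ we have $y=(\cosh\eta,\sinh\eta\,\hat{\mathbf y})$ and $k_\pm=e^{\pm\eta}(1,\pm\hat{\mathbf y})$. Hence

$$\kappa_+\ge e^x,\qquad\kappa_-\le z,\qquad\kappa_+-1=2(\gamma-1)+1-\kappa_-,\qquad x\le\Delta\le x+2r.\tag{2.9}$$

**Lemma 2.2.** *Assume (2.4) and $y\in\mathcal K$. Write $A=\sinh\chi$ and $Y_0=\sinh t$. Then*

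$$t\ge\tfrac\eta2,\qquad\chi\ge t+x\ge\tfrac32x,\qquad A\ge(\cosh x+\tfrac12)\sinh x,$$

*and*

$$\theta:=\frac{\sigma(\gamma+1)}{2AY}\le\min\Big\{e^{-r},\ \frac{e^rY_0}{Y}\Big\}.$$

*Proof.* By (2.2), $s-\frac\eta2\ge\eta$ and $\sinh(s-\frac\eta2)\ge\sinh\eta\cosh\frac\eta2$. The addition formula then gives $\sinh s\ge(\cosh\eta+\frac12)\sinh\eta$.

Put $A_0=\sinh(s-r)=\sinh(t+x)$. The ratio $\sinh(s-r)/\sinh s$ increases with $s$, so $A_0\ge\sinh s\,\sinh x/\sinh\eta$. Together with (2.2), this gives $A_0\ge(\cosh x+\frac12)\sinh x$ and

$$\theta_0:=\frac{\sigma\cosh^2(x/2)}{A_0Y_0}\le\frac{\sinh x}{\sinh\eta}\le e^{-r}.$$

First let $y\in\partial\mathcal K$. In the rest frame of $o$, let $\hat{\mathbf u},\hat{\mathbf y},\boldsymbol\nu$ be the spatial directions of $u,y,\xi$. Then

$$\begin{aligned}A&=A_0+\tfrac12\cosh s\sinh r\,|\hat{\mathbf u}+\boldsymbol\nu|^2,\\ Y&=Y_0+\tfrac12\cosh s\sinh\eta\,|\hat{\mathbf y}+\boldsymbol\nu|^2,\\ \gamma&=\cosh x+\tfrac12\sinh r\sinh\eta\,|\hat{\mathbf u}-\hat{\mathbf y}|^2 .\end{aligned}$$

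Thus $A\ge A_0$, which proves the bounds on $\chi$ and $A$. Also $Y\ge Y_0$ on $\partial\mathcal K$, and hence on $\mathcal K$.

Let $a_1=A/A_0-1$ and $a_2=Y/Y_0-1$. Since $A_0\le e^{-r}\cosh s$ and $Y_0\le e^{-\eta}\cosh s$, we have

$$2a_1\ge e^r\sinh r\,|\hat{\mathbf u}+\boldsymbol\nu|^2,\qquad 2a_2\ge e^\eta\sinh\eta\,|\hat{\mathbf y}+\boldsymbol\nu|^2 .$$

The triangle and Cauchy–Schwarz inequalities now give

$$\gamma-\cosh x\le(a_1+a_2)\big(e^{-r}\sinh\eta+e^{-\eta}\sinh r\big)\le(a_1+a_2)\cosh x .$$

So $\gamma\le\cosh x\cdot AY/(A_0Y_0)$. Both sides are linear in $y$, so this holds on all of $\mathcal K$. As $AY\ge A_0Y_0$, it follows that $\theta\le\theta_0\le e^{-r}$.

Finally, $\Delta\le x+2r$ gives $\cosh\frac\Delta2\le e^r\cosh\frac x2$. Hence $\theta\le e^{2r}\theta_0Y_0/Y\le e^rY_0/Y$. ∎

For a flux piece, define the magnetic losses $\Lambda_1,\Lambda_2$ by $J=f(y)-\Lambda_1$ and $L=f(k_+)-\Lambda_2$.

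**Lemma 2.3.** *Assume (2.4). Then $\Lambda_1\le\theta MA(\gamma-1)$ on $\mathcal K$, and*

$$\Lambda_2\le\min\{1,\theta+\tfrac13\}\,MA(\kappa_+-1)\quad\text{on }\partial\mathcal K .$$

*Proof.* We may assume $\vec b\ne0$ and $\vec y\neq0$. Write

$$\vec\xi=C\vec\nu,\qquad C=\cosh\chi,\qquad\vec y=\sinh\Delta\,\vec e,\qquad\zeta=\vec e\cdot\vec b/|\vec b| .$$

By (2.6), $\Lambda_1\le\theta(1-\zeta^2)MA(\gamma-1)$. This proves the first claim.

Let $y\in\partial\mathcal K$ and $k_-=\kappa_-(1,\vec n)$. Since $k_+=2y-k_-$, (2.7) gives

$$\Lambda_2=2\Lambda_1+MAH,\qquad H:=\frac{\sigma\kappa_-}{2A}(A-C\vec\nu\,'\cdot\vec n),$$

where $\vec\nu\,'$ is the mirror image of $\vec\nu$. From $\chi\ge\frac32x$ we get $(A+C)/(2A)\le1/(1-z^3)$. Therefore

$$H\le\frac{\sigma z}{1-z^3}=\frac{(e^x-1)(1+z)^2}{4(1+z+z^2)}\le\min\Big\{\frac{e^x-1}3,\ \frac{1-z^2}{4z}\Big\}.\tag{2.10}$$

By (2.9), the first bound in (2.10) proves the claim with $\theta+\frac13$.

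Put $g=1-\theta(1-\zeta^2)\in[0,1]$. By (2.9), the claim with constant $1$ follows from

$$H\le2g(\gamma-1)+1-\kappa_-.\tag{2.11}$$

If $z\ge\frac13$, then (2.10) gives $H\le1-z$, and (2.11) holds. If $g\ge\frac14$, the right side of (2.11) is at least $(1-z)(1+3z)/(4z)$, and (2.10) again suffices.

It remains to treat $z<\frac13$ and $g<\frac14$. Then $\theta>\frac34$, $\zeta^2<\frac14$, and $e^r\le1/\theta<\frac43$. Put $\delta_1=|\vec\nu+\vec e|$ and $\delta_2=|\vec n+\vec e|$. The mirror image of $\vec e$ is at distance $2|\zeta|$ from $\vec e$. Since $A<C$, we get

$$H\le Z|\vec\nu\,'-\vec n|^2\le Z(\delta_1+2|\zeta|+\delta_2)^2,\qquad Z:=\frac{\sigma\kappa_-C}{4A}.$$

Now $\sigma z=\frac12(1+z)^2(\cosh x-1)\le\frac89(\gamma-1)$ and $C/A\le(1+z^3)/(1-z^3)\le\frac{14}{13}$. Hence $Z\le\frac14(\gamma-1)$.

*Estimate of $\delta_1$.* We have $Y=\sinh(\chi-\Delta)+\frac12C\sinh\Delta\,\delta_1^2$. Moreover,

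$$\chi-\Delta\ge t-2r\ge\tfrac12(x-3r)>0,$$

because $e^{3r}<\frac{64}{27}<e^x$. Lemma 2.2 gives $Y\le\frac{16}9Y_0\le\frac{16}9zA$. Therefore

$$Z\delta_1^2\le\frac{\sigma zY}{2A\sinh x}\le\tfrac49z(1-z^2)\le\tfrac15(1-\kappa_-).$$

*Estimate of $\delta_2$.* Take spatial parts in the identity $o=\sinh\eta\,k_-+e^{-\eta}y$. This gives

$$\sinh^2r=\big|\kappa_-\sinh\eta\,\vec n+e^{-\eta}\sinh\Delta\,\vec e\,\big|^2\ge(e^{-\eta}\sinh\eta)(\kappa_-\sinh\Delta)\,\delta_2^2 .$$

From $-\langle y,k_-\rangle=1$ we get $\kappa_-\ge e^{-\Delta}$. So each factor in parentheses is at least $\frac12(1-z^2)\ge\frac49$. Consequently

$$\delta_2\le\tfrac94\sinh r\le\tfrac98(\theta^{-1}-\theta)\le\tfrac{21}8(1-\theta).$$

Since $1-\theta<\frac14$ and $g-\zeta^2=(1-\theta)(1-\zeta^2)\ge\frac34(1-\theta)$, we obtain

$$\delta_2^2\le\tfrac{441}{192}(g-\zeta^2)\le\tfrac{12}5(g-\zeta^2).$$

By the Cauchy–Schwarz inequality, $(2|\zeta|+\delta_2)^2\le\frac{32}5g$.

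Combining the estimates,

$$H\le\tfrac54Z(2|\zeta|+\delta_2)^2+5Z\delta_1^2\le2g(\gamma-1)+1-\kappa_- .$$

This is (2.11). ∎

**Lemma 2.4.** *A flux piece satisfying (2.4) has $J>0$ on $\mathcal K$ and $L>0$ on $\partial\mathcal K$.*

*Proof.* Let $(k,\kappa,\Lambda)$ be either $(y,\gamma,\Lambda_1)$ or $(k_+,\kappa_+,\Lambda_2)$, and put $G=\langle\xi,k\rangle/A$. We must show $f(k)>\Lambda$. If $\Lambda\le lMA(\kappa-1)$ for some $l$, then $w-\rho\ge2p$ gives

$$f(k)-\Lambda\ge A\big[(w-lM)(\kappa-1)+p(2-G)\big].\tag{2.12}$$

*Case 1: $G<c^2(\kappa-1)+2$.* Lemma 2.3 allows $l=1$. By (2.8), $w-M\ge pc^2$. So (2.12) is positive.

*Case 2: $G\ge c^2(\kappa-1)+2$.* We claim that $l=c^2/(1+c^2)$ is allowed.

For $k=y$, we have $G\ge\gamma+1$. Hence $\theta\le\sigma/(2A^2)\le\frac12<l$, and Lemma 2.3 proves the claim.

For $k=k_+$, use $\langle\xi,k_-\rangle\ge-(c-1)\kappa_-A$ and $2y=k_++k_-$ to get

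$$2Y/A-2\gamma\ge(c^2-1)(\kappa_+-1)+1-c\kappa_-\ge0 .$$

The last step holds because $(c+1)(e^x-1)\ge1$. Thus $\theta\le\sigma/A^2\le4/(X+1)^2$, where $X=2\cosh x\ge2$. Also $l=\frac12+1/(X^2-2)$. The inequality $4/(X+1)^2+\frac13\le l$ is equivalent to

$$X^4+2X^3-19X^2+8X+52\ge0 .$$

For $X\ge2$, the left side is at least $X^4-15X^2+68>0$. Lemma 2.3 again proves the claim.

Next, $1/w+1/(\Gamma p)\le1/p$. By (2.8) and the Cauchy–Schwarz inequality,

$$w-lM\ge\frac{w+\Gamma pc^4}{1+c^2}\ge p(1+c^2).$$

In view of (2.12), it remains to check that $G<(1+c^2)(\kappa-1)+2$.

For $k=y$, Case 2 forces $\gamma>1$, since $\gamma=1$ gives $G=1$. Then

$$G\le\gamma+c\sqrt{\gamma^2-1}\le\gamma+\tfrac12\big(c^2(\gamma-1)+\gamma+1\big)<\gamma+c^2(\gamma-1)+1 .$$

For $k=k_+$, we have $G\le(1+c)\kappa$, and

$$(1+c^2)(\kappa-1)+2-(1+c)\kappa=c(c-1)(\kappa-1-\tanh x)>0,$$

because $\kappa\ge e^x$. ∎

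**Lemma 2.5.** *A nonzero source piece with $5|q|\le\mu\sqrt{w-2p}$ has $J>0$ on $\mathcal K$ and $L>0$ on $\partial\mathcal K$.*

*Proof.* Scale so that $\mu=1$, and put $\varepsilon=w-2p\ge\rho$. Here $\xi=\tau$, $A=W$ and $|\vec\xi|^2=A^2-1$. For $k=y$ or $k=k_+$, we have $\langle\xi,k\rangle<2\kappa A$. Hence $f(k)>\varepsilon A(\kappa-1)$.

Write $J=f(y)+Q$. Expanding $|\beta(\tau)-qu/A|_y^2$ and using (2.6), we find

$$2YQ=\det(\vec\xi,\vec y,\vec b)^2+|\vec y\times\vec b|^2-\frac{2q}A(\vec\xi\times\vec y)\cdot(\vec b\times\vec y)-\frac{q^2}{A^2}|\vec y|^2\ge-q^2(\gamma^2-1).$$

The numbers $A$ and $Y$ are the laboratory Lorentz factors of $u$ and $y$, so $\gamma+1\le2AY$. Thus $Q\ge-\frac1{25}\varepsilon A(\gamma-1)$, and $J>0$.

On $\partial\mathcal K$,

$$L=f(k_+)+2Q+\langle T_m\tau,k_-\rangle-\frac qA\langle b,k_-\rangle .$$

Since $w+\Gamma p\ge4p$, (2.8) gives $M\le2\varepsilon$. Also

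$$\sigma z=\tfrac14(e^x-1)(1+z)^2(1-z)\le\tfrac8{27}(e^x-1),\qquad z\sinh x\le e^x-1 .$$

By (2.7) and (2.9),

$$-\langle T_m\tau,k_-\rangle\le b^2\kappa_-A\le\tfrac{16}{27}\varepsilon A(\kappa_+-1),\qquad\Big|\frac qA\langle b,k_-\rangle\Big|\le\tfrac{\sqrt2}5\varepsilon A(\kappa_+-1).$$

Since $\frac1{25}+\frac{16}{27}+\frac{\sqrt2}5<1$, we conclude that $L>0$. ∎

**Remark 2.2.** With $K=\Gamma p$, the equation of state entered only through $w-\rho\ge2p$ and $1/w+1/K\le1/p$. The second inequality implies $K>p$ and $w+K\ge4p$. The criterion (2.5) holds for all equations of state considered in [9]. So Theorem 2.1 holds for each of them whose internal energy density is at least $p$, if $c_f^2$ is replaced by $(K+b^2)/(w+b^2)$ with $K=wp/(w-p)$.

### 2.3. Optimality

For two states with $\mathbf n\cdot\mathbf B=\mathbf n\cdot\tilde{\mathbf B}$ and numbers with $\alpha+\tilde\alpha>0$, consider the HLL state

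$$\bar{\mathbf U}=\frac{\alpha\mathbf U-\mathbf n\cdot\mathbf F(\mathbf U)+\tilde\alpha\tilde{\mathbf U}+\mathbf n\cdot\mathbf F(\tilde{\mathbf U})}{\alpha+\tilde\alpha}.$$

By Theorem 2.1, it is admissible if $(\mathbf v_0,a)$ bounds both states, $\alpha\ge\lambda(\mathbf n)$ and $\tilde\alpha\ge\lambda(-\mathbf n)$.

**Theorem 2.2 (Optimality).**

*(i) Fix any $(\mathbf v_0,a)$ and $\mathbf n$. Let $\mathbf v_0\cdot\mathbf n<\alpha<\lambda(\mathbf n)$ and $\tilde\alpha>-\alpha$. There are admissible states bounded by $(\mathbf v_0,a)$, with $\mathbf n\cdot\mathbf B=\mathbf n\cdot\tilde{\mathbf B}$, for which $\bar{\mathbf U}\notin\mathcal G$.*

*(ii) Let $a,\alpha\in(0,1)$ be arbitrary, $\tilde\alpha=\alpha$ and $\mathbf n=\mathbf e_1$. There are admissible states with $B_1=\tilde B_1$, all of whose characteristic speeds in the $x_1$-direction lie in $[-a,a]$, for which $\bar{\mathbf U}\notin\mathcal G$.*

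*Proof.* We first construct states with zero pressure. Given $\mathbf U$, $\xi=(-\alpha,-\mathbf n)$ and $y\in\mathbb H$ with $Y>0$, write $\beta=\beta(\xi)$. Let $\tilde{\mathbf U}$ have four-velocity $y$, arbitrary density $\tilde\rho$, and

$$\tilde b=\big(\beta+\langle\beta,y\rangle y\big)/Y .$$

Since $\langle\beta,\xi\rangle=0$, we have $\tilde\beta(\xi)=\beta$. Hence $\mathbf n\cdot\tilde{\mathbf B}=\mathbf n\cdot\mathbf B$ and $\bar{\mathbf B}=\tilde{\mathbf B}$. Using $-\langle\tilde T\tilde\xi,y\rangle=(\tilde\rho+\frac12\tilde b^2)\langle\tilde\xi,y\rangle$ for $\tilde\xi=(-\tilde\alpha,\mathbf n)$, we get

$$(\alpha+\tilde\alpha)\bar J(y)=J(y),$$

where $J$ belongs to the flux piece of $\mathbf U$.

If $\vec b\perp\vec y$ and $\vec\xi,\vec y,\vec b$ are coplanar, then (2.6) gives

$$J(y)=\rho(\gamma-1)\Big[A-\langle\xi,\xi\rangle\,\frac{b^2}\rho\,\frac{\gamma+1}{2Y}\Big].\tag{2.13}$$

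It suffices to make (2.13) negative. We then take $\tilde\rho$ large, so that $\tilde c_f$ is as small as we wish, and give both states a small positive pressure. By continuity, $\bar J(y)$ stays negative.

(i) Normalize $\langle\xi,\xi\rangle=1$, so that $\langle\xi,o\rangle=\sinh s'$ with $0<s'<s$. By (2.2), any $\eta'$ slightly smaller than $\min\{\eta,s'\}$ satisfies

$$\sinh s'\,\sinh(s'-\eta')<\sinh^2\eta'\,\cosh^2\tfrac{\eta'}2 .$$

Take $u=o$, $b^2/\rho=\sinh^2\eta'$ and $\vec b\perp\vec\xi$. Let $y$ be at distance $\eta'$ from $o$ in the direction $-\vec\xi$. Then $A=\sinh s'$ and $Y=\sinh(s'-\eta')$, so (2.13) is negative. For both states, the left side of (2.1) is arbitrarily close to $\eta'<\eta$.

(ii) Take $y=(1,\mathbf 0)$, $\mathbf v$ parallel to $\mathbf e_2$, and $\mathbf B$ parallel to $\mathbf e_1$. Choose $b^2/\rho=W^2a'^2/(1-a'^2)$ with $0<a'<a$. The bracket in (2.13) equals

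$$\alpha W-\frac{(1-\alpha^2)\,a'^2\,W^2(W+1)}{2\alpha(1-a'^2)},$$

which is negative for large $W$.

Rest-frame phase speeds are at most $c_f$ [1, 3]. So every characteristic speed $\lambda$ in the $x_1$-direction satisfies

$$W^2(\lambda-v_1)^2(1-c_f^2)\le c_f^2(1-\lambda^2).$$

For $\mathbf U$ this gives $|\lambda|\le a'$ in the limit $p\to0$. For $\tilde{\mathbf U}$, which is at rest, it gives $|\lambda|\le\tilde c_f$. ∎

### 2.4. The non-relativistic case

In this subsection, $\mathbf U$ and $\mathbf F_1$ are those of ideal MHD with $p=(\Gamma-1)\rho e$, and $c_1$ is the fast speed in the $x_1$-direction.

**Theorem 2.3.** *Let $\mathbf U_\pm$ have positive density and pressure and the same $B_1$. Let $\varrho$ be the larger of their values of $|v_1|+c_1$. If $\alpha\ge\varphi\varrho$, then*

$$\bar{\mathbf U}=\tfrac12\sum_\pm\big(\mathbf U_\pm\pm\alpha^{-1}\mathbf F_1(\mathbf U_\pm)\big)$$

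*has positive density and pressure. The constant $\varphi$ cannot be lowered.*

*Proof.* We omit the subscript $\pm$ on the variables, and write $\mathbf B_\perp=(B_2,B_3)$. The weights $m_\pm=\rho(\alpha\pm v_1)\ge\rho c_1$ add up to $2\alpha\bar\rho$. The velocity $\bar v_1$ is the $m_\pm$-weighted mean of the numbers

$$v_1\pm\big(p+\tfrac12|\mathbf B_\perp|^2\big)/m_\pm .$$

Since $\rho c_1^2\ge\Gamma p+|\mathbf B_\perp|^2$, it follows that $|\bar v_1|\le\varrho$.

For any $\mathbf v^*,\mathbf B^*$, put $\delta\mathbf v=\mathbf v-\mathbf v^*$ and $\delta\mathbf B=\mathbf B-\mathbf B^*$. Direct expansion, as in [5], gives

$$2\alpha\Big(\bar\rho\bar e+\tfrac12\bar\rho|\bar{\mathbf v}-\mathbf v^*|^2+\tfrac12|\bar{\mathbf B}-\mathbf B^*|^2\Big)=Q_++Q_-,$$

where

$$Q_\pm=m_\pm\big(\tfrac12|\delta\mathbf v|^2+e\big)+\tfrac12(\alpha\pm v_1^*)|\delta\mathbf B|^2\pm\big[(p+\mathbf B\cdot\delta\mathbf B)\delta v_1-B_1\,\delta\mathbf v\cdot\delta\mathbf B\big].$$

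Take $(\mathbf v^*,\mathbf B^*)=(\bar{\mathbf v},\bar{\mathbf B})$, so that $\delta B_1=0$. The square bracket is then a bilinear form in $X=\sqrt\rho\,\delta\mathbf v$ and $Z=(\delta\mathbf B_\perp,\sqrt{2\rho e})$. Its norm is the fast speed computed with squared sound speed $(\Gamma-1)p/(2\rho)$, so it is at most $c_1$. Since $|v_1|<\varrho$ and $e>0$,

$$Q_\pm>\tfrac12(\alpha-|v_1|)|X|^2+\tfrac12(\alpha-\varrho)|Z|^2-c_1|X||Z| .$$

The right side is nonnegative, because $\alpha-|v_1|\ge\varphi c_1$, $\alpha-\varrho\ge(\varphi-1)c_1$ and $\varphi(\varphi-1)=1$. Hence $\bar e>0$.

For optimality, let $a<\alpha<\varphi a$ and start with zero pressures. Let $\mathbf U_+$ be at rest, with $\rho=1$ and $\mathbf B=a\mathbf e_2$. Let $\mathbf U_-$ have large density, $\mathbf v=-a\mathbf e_1$ and $\mathbf B=\frac{\alpha a}{\alpha-a}\mathbf e_2$. Then $\varrho$ is arbitrarily close to $a$. Testing with the velocity and field of $\mathbf U_-$ gives $Q_-=0$ and

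$$Q_+=\tfrac12a^2\Big(\alpha-\frac{a^2}{\alpha-a}\Big)<0 .$$

Thus $\bar e<0$, and this persists for small positive pressures. ∎

## 3. Physical-constraints-preserving schemes

### 3.1. First-order schemes

On a uniform Cartesian mesh with multi-index $j$, consider the LxF scheme

$$\mathbf U_j^{n+1}=\mathbf U_j^n-\sum_{i=1}^d\frac{\Delta t}{2\Delta x_i}\Big[\mathbf F_i(\mathbf U^n_{j+e_i})-\mathbf F_i(\mathbf U^n_{j-e_i})-\alpha_i\big(\mathbf U^n_{j+e_i}-2\mathbf U_j^n+\mathbf U^n_{j-e_i}\big)\Big].$$

**Theorem 3.1.** *Let all $\mathbf U_j^n$ be admissible and bounded by $(\mathbf v_0,a)$, and let their central-difference divergence vanish. Suppose*

$$\alpha_i\ge\max\{\lambda(\mathbf e_i),\lambda(-\mathbf e_i)\},\qquad 0<\Delta t\sum_i\frac{\alpha_i}{\Delta x_i}\le1 .$$

*Then all $\mathbf U_j^{n+1}$ are admissible and their central-difference divergence vanishes.*

*Conversely, let $d=1$, $\mathbf v_0=0$ and $0<\alpha_1<\mathcal A(a)$. For every $\Delta t>0$, there are such data for which the scheme leaves $\mathcal G$ in one step.*

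*Proof.* With $\vartheta=\Delta t\sum_i\alpha_i/\Delta x_i$, the scheme reads $\mathbf U_j^{n+1}=(1-\vartheta)\mathbf U_j^n+\vartheta\Xi$. Here $\Xi$ is the average in Theorem 2.1(i) for the $2d$ neighbours, with normals $\pm\mathbf e_i$ and weights $1/\Delta x_i$. So $\mathbf U_j^{n+1}\in\mathcal G$ by convexity.

The viscous terms commute with the central divergence. The rest of the update of $\mathbf B$ is a central curl. Hence the divergence stays zero, as in [8, Theorem 3.3].

For the converse, take the Riemann data $(\tilde{\mathbf U},\mathbf U)$ from the proof of Theorem 2.2(i), with $\mathbf n=\mathbf e_1$ and $\alpha=\tilde\alpha=\alpha_1$. The cell to the left of the jump becomes $(1-\vartheta)\tilde{\mathbf U}+\vartheta\bar{\mathbf U}$. At zero pressure, the affine function (2.5) with $(\mathbf v^*,\mathbf B^*)=(\tilde{\mathbf v},\tilde{\mathbf B})$ vanishes at $\tilde{\mathbf U}$ and is negative at $\bar{\mathbf U}$. The update therefore violates (2.5), also for small positive pressures. ∎

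### 3.2. High-order schemes

Let $I$ be a polytopal cell. Let $j$ run over the quadrature nodes on its boundary, with outward normals $\mathbf n_j$ and weights $\ell_j>0$ satisfying $\sum_j\ell_j\mathbf n_j=0$. Denote the traces of a finite volume or discontinuous Galerkin solution by $\mathbf U_j^{\rm in}$ and $\mathbf U_j^{\rm ex}$.

Given speeds $\lambda_j^-\le0\le\lambda_j^+$, not both zero, put $\vartheta_j=\lambda_j^+/(\lambda_j^+-\lambda_j^-)$. The HLL flux can be written as

$$\hat{\mathbf F}_j=\lambda_j^+\mathbf U_j^{\rm in}-\vartheta_j\big(\lambda_j^+\mathbf U_j^{\rm in}-\mathbf n_j\cdot\mathbf F(\mathbf U_j^{\rm in})\big)-(1-\vartheta_j)\big(\lambda_j^+\mathbf U_j^{\rm ex}-\mathbf n_j\cdot\mathbf F(\mathbf U_j^{\rm ex})\big).\tag{3.1}$$

The choice $\lambda_j^-=-\lambda_j^+$ gives the local LxF flux. The cell average is updated by

$$\bar{\mathbf U}_I^{n+1}=\bar{\mathbf U}_I^n-\frac{\Delta t}{|I|}\sum_j\ell_j\big(\hat{\mathbf F}_j+\delta_j\mathbf S(\mathbf U_j^{\rm in})\big).\tag{3.2}$$

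We consider two cases.

- **Conservative schemes.** Here $\delta_j=0$, and we assume the DDF condition $\sum_j\ell_j\mathbf n_j\cdot\big(\vartheta_j\mathbf B_j^{\rm in}+(1-\vartheta_j)\mathbf B_j^{\rm ex}\big)=0$. In one dimension it holds when $B_1$ is constant.
- **Locally divergence-free schemes**, as in [6, 7]. Here $\sum_j\ell_j\mathbf n_j\cdot\mathbf B_j^{\rm in}=0$ and $\delta_j=(1-\vartheta_j)\,\mathbf n_j\cdot(\mathbf B_j^{\rm ex}-\mathbf B_j^{\rm in})$.

**Theorem 3.2.** *In either case, let all traces on $\partial I$ be admissible and bounded by a pair $(\mathbf v_0,a)$, which may depend on $I$. Let $\lambda_j^+\ge\lambda(\mathbf n_j)$. Suppose that*

$$\bar{\mathbf U}_I^n=\sum_j\varpi_j\mathbf U_j^{\rm in}+\Big(1-\sum_j\varpi_j\Big)\mathbf U^\circ,\qquad\mathbf U^\circ\in\mathcal G,\quad\varpi_j>0,\quad\sum_j\varpi_j\le1.\tag{3.3}$$

*Then $\bar{\mathbf U}_I^{n+1}\in\mathcal G$ under the CFL condition*

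$$\frac{\Delta t\,\ell_j}{|I|}\,(\lambda_j^++\mu_j)\le\varpi_j\quad\text{for all }j,\qquad\mu_j:=\frac{5|\delta_j|}{\sqrt{w_j^{\rm in}-2p_j^{\rm in}}}.$$

*Proof.* Put $\epsilon_j=\Delta t\,\ell_j(\lambda_j^++\mu_j)/|I|$. Substituting (3.1) and (3.3) into (3.2) gives

$$\bar{\mathbf U}_I^{n+1}=\Big(1-\sum_j\varpi_j\Big)\mathbf U^\circ+\sum_j(\varpi_j-\epsilon_j)\mathbf U_j^{\rm in}+\Big(\sum_j\epsilon_j\Big)\Xi .$$

Here $\Xi$ is the average in Theorem 2.1(ii) with speeds $\lambda_j^+$. The interior traces have weights $\vartheta_j\ell_j$ and source data $(\ell_j\mu_j,\ell_j\delta_j)$. The exterior traces have weights $(1-\vartheta_j)\ell_j$ and no source data. In both cases,

$$\sum_j\ell_j\mathbf n_j\cdot\big(\vartheta_j\mathbf B_j^{\rm in}+(1-\vartheta_j)\mathbf B_j^{\rm ex}\big)=\sum_j\ell_j\delta_j .$$

So $\Xi\in\mathcal G$, and the conclusion follows by convexity. ∎

At each face, $\lambda_j^+$ is constrained by the cell on one side and $-\lambda_j^-$ by the cell on the other, so the flux is single-valued. Condition (3.3) is the Zhang–Shu decomposition [11]. The scaling limiters of [8, 7] enforce it, together with admissibility of the traces, and preserve the locally divergence-free property.

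Strong-stability-preserving time discretizations inherit the result if the speeds and the CFL condition are evaluated at each stage. The term $\mu_j$ vanishes with the jump of the normal magnetic field. Its constant $5$ is not optimized, and the corresponding constant in [7] is smaller.

## 4. Conclusions

The speed of light in the generalized LxF splitting can be replaced by the subluminal speed $\lambda(\mathbf n)$ of (2.3). Given the bound (2.1) on the states, no smaller speed is valid. A bound on the normal characteristic speeds alone allows no improvement over the speed of light. The new speeds yield PCP schemes of any order on general meshes, with either LxF or HLL fluxes.

Optimality is meant over all states with a given bound $(\mathbf v_0,a)$, and particular states may admit smaller speeds. As in [8], conservative high-order schemes in several dimensions still need a DDF condition. The locally divergence-free schemes avoid it, at the price of a nonconservative source term.
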